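\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\intd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\par\nopagebreak\noindent\ignorespaces}

\title{Rigidity of branching microstructures\\ in the presence of austenite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
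We study the weak limits, as $\eta\to0$, of sequences with bounded energy
\[
\En_\eta(u,\chi)=\eta^{-\frac23}\int_{B_1}\Big|e(u)-\sum_{i=1}^3\chi_ie_i\Big|^2\intd x+\eta^{\frac13}\sum_{i=1}^3|D\chi_i|(B_1)
\]
in the geometrically linear model of the cubic-to-tetragonal transformation. Simon classified these limits locally under the assumption that there is no austenite, which excludes habit planes. We remove this assumption by classifying all solutions of the differential inclusion
\[
e(u)\in\{0\}\cup\bigcup_{1\le i<j\le 3}\operatorname{conv}\{e_i,e_j\}.
\]
Near austenite all volume fractions are multiples of $\frac13$. The strain is then either the arithmetic mean of three stress-free twins or a member of one further explicit family with four systems of interfaces. No regularity is assumed. We also determine exactly which of these configurations are limits of bounded energy sequences: apart from an explicit class of exempt layers, the cube roots of the layer thicknesses have to be summable.
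\end{abstract}

\section{Introduction}

When a shape memory alloy is cooled, its cubic \emph{austenite} lattice transforms into one of several variants of \emph{martensite}. In a cubic-to-tetragonal transformation there are three variants. Any two of them fit together in a laminate called a \emph{twin}, but no single variant fits to austenite. Austenite therefore meets a fine mixture of two variants, along an interface called a \emph{habit plane}, and the mixture refines by branching as it approaches this interface.

The crystallographic theory \cite{WLR} predicts the orientation of a habit plane and the volume fractions next to it, assuming that a flat interface separates austenite from a homogeneous twin. In this paper we derive these predictions from a bound on the energy alone, and we find all ways in which habit planes can meet each other and other macroscopic interfaces.

\subsection{Earlier contributions}

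\subsubsection{Modeling}
The description of martensitic microstructures by minimizing sequences in nonlinear elasticity is due to Ball and James \cite{BJ}; see \cite{Bh} for this theory and its geometrically linear counterpart. They recover flat habit planes for austenite in contact with a given twin, under a topological assumption on the austenite region. Without interfacial energy, austenite can also meet more complicated mixtures \cite{BC}, and for suitable lattice parameters the interface can be curved \cite{BK}. Kohn and M\"uller \cite{KM92,KM94} explained branching through the competition of elastic and interfacial energy in a scalar model, and found the scaling that underlies the energy used here.

\subsubsection{Rigidity}
In the geometrically linear theory, Dolzmann and M\"uller \cite{DM} proved that stress-free configurations of the three variants are locally twins. Capella and Otto \cite{CO09,CO12} made this quantitative: below the Kohn--M\"uller scaling, a configuration is close to austenite or to a twin. Habit planes appear exactly at that scaling.

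This critical regime was analyzed by Simon in two papers. The first \cite{S1} classifies the macroscopic limits in the absence of austenite. It leaves the case with austenite open and exhibits the obstacle: its proof rests on a reduction to two dimensions, while with austenite there are fully three-dimensional solutions \cite[Lemma 2.2]{S1}. The second \cite{S2} allows austenite. It derives the limiting differential inclusion, describes the partition into twins by H-measures, and bounds the energy density from below near a habit plane that is assumed to be flat. To our knowledge, the solutions containing austenite have not been classified before.

\subsubsection{Related problems}
A different line of work concerns the scaling of the minimal energy. We mention \cite{KKO} for a nucleus of martensite in austenite, \cite{RT} for affine boundary data, and \cite{CM} for two variants in general domains.

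\subsection{Definition of the energy}
Let $B_r\subset\R^3$ be the open ball of radius $r$ around the origin. The strain of a displacement $u\in W^{1,2}(B_1;\R^3)$ is $e(u):=\frac12(Du+Du^T)$. Austenite has the stress-free strain $e_0:=0$, and the variants have
\[
e_1:=\diag(-2,1,1),\qquad e_2:=\diag(1,-2,1),\qquad e_3:=\diag(1,1,-2).
\]
For phase indicators $\chi_0,\dots,\chi_3:B_1\to\{0,1\}$ with $\sum_{i=0}^3\chi_i=1$ we use the energy of \cite{CO12,S1,S2},
\[
\En_\eta(u,\chi):=\eta^{-\frac23}\int_{B_1}\Big|e(u)-\sum_{i=1}^3\chi_ie_i\Big|^2\intd x+\eta^{\frac13}\sum_{i=1}^3|D\chi_i|(B_1).
\]
We call $(u,\theta)$ a \emph{finite-energy limit} if, along some sequence $\eta\to0$, there are $(u_\eta,\chi_\eta)$ of bounded energy with $u_\eta\rightharpoonup u$ in $W^{1,2}$ and $\chi_\eta\overset{*}{\rightharpoonup}\theta=(\theta_0,\dots,\theta_3)$ in $L^\infty$. The mixtures of at most two variants form the boundary of a triangle,
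\[
\K:=\bigcup_{1\le i<j\le3}\operatorname{conv}\{e_i,e_j\},
\]
and the austenite strain is the center of this triangle.

\subsection{The contributions of the paper}
Theorem \ref{thm:main} extends the rigidity theorem of \cite{S1} to all four phases. Theorem \ref{thm:limits} adds a converse: it gives a necessary and sufficient condition for a configuration containing austenite to be, locally, a finite-energy limit.

The main idea is arithmetic. After multiplying the barycentric coordinates of the strain by three, austenite becomes the only interior lattice point of the triangle. Simon's reduction to two dimensions fails in the presence of austenite, but it remains true \emph{modulo integers}. From this we deduce that a solution containing austenite takes only lattice values nearby. For lattice-valued functions the non-convex inclusion reduces to three linear inequalities, which we solve.

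Section \ref{sec:main} contains the results. Section \ref{sec:outline} breaks the proofs into intermediate statements, which are proved in Section \ref{sec:proofs}. The two results that we use from \cite{S1,S2} are stated as Theorem \ref{thm:simon} and Proposition \ref{prop:known}. Statement numbers in these two papers refer to the arXiv preprints.

\section{The main rigidity theorem}\label{sec:main}

We consider the differential inclusion
\begin{equation}\label{eq:incl}
e(u)\in\K\cup\{0\}\quad\text{almost everywhere.}
\end{equation}
A solution \emph{contains austenite} in a set $U$ if $e(u)=0$ on a subset of $U$ of positive measure. The configurations named below are described in Subsections \ref{subsec:conf} and \ref{subsec:layers}.

\begin{thm}\label{thm:main}
Let $r:=10^{-3}$.
\begin{enumerate}[(i)]
\item Every finite-energy limit satisfies \eqref{eq:incl}, $e(u)=\sum_{i=1}^3\theta_ie_i$ and $\theta_0=\chi_{\{e(u)=0\}}$.
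\item Let $u\in W^{1,2}(B_1;\R^3)$ solve \eqref{eq:incl}. If it contains austenite in $B_r$, then its strain agrees on $B_r$ with that of a three-twin average or of a fourfold crossing. Otherwise it is, on a smaller ball of universal radius, one of the four purely martensitic configurations of Theorem \ref{thm:simon}.
\item Three-twin averages and fourfold crossings solve \eqref{eq:incl} on $\R^3$. Every solution on $\R^3$ that contains austenite is one of them.
\end{enumerate}
\end{thm}

Part (i) is contained in \cite{S2}, and the second alternative in (ii) is the theorem of \cite{S1}. The remaining assertions are new. If there is austenite in $B_r$, they imply the following on $B_r$.
\begin{enumerate}
\item All volume fractions lie in $\{0,\frac13,\frac23,1\}$, so the strain takes at most ten values.
\item The austenite region, and every other level set of the strain, is a Boolean combination of at most four sets $\{x\cdot n\in A\}$, where $A\subset\R$ and $n$ is one of the six twin normals. In this sense all habit planes are flat and have the classical orientations.
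\end{enumerate}

\begin{thm}\label{thm:limits}
Let $r:=10^{-6}$ and let $\theta:B_r\to[0,1]^4$ be measurable with $\int_{B_r}\theta_0\intd x>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\theta$ is the restriction to $B_r$ of the volume fractions of a finite-energy limit on $B_1$.
\item $\theta$ is the restriction to $B_r$ of the volume fractions of a three-twin average or a fourfold crossing that has summable layers.
\end{enumerate}
\end{thm}

We have not optimized the radii, but some localization is necessary; see Remark \ref{rem:local}. We do not determine which of the purely martensitic configurations are finite-energy limits.

\subsection{Some notation}
The martensite indices $1,2,3$ are used cyclically, and $E_1,E_2,E_3$ is the standard basis of $\R^3$. The twin normals, which we do not normalize, are
\[
n_i^\pm:=E_{i+1}\pm E_{i-1},\qquad N_i:=\{n_i^+,n_i^-\},\qquad N:=N_1\cup N_2\cup N_3 .
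\]
For $n\in N_i$ let $n^*$ be the other element of $N_i$, and let $v_n:=v_i:=E_{i-1}-E_{i+1}$. Then
\begin{equation}\label{eq:rankone}
\tfrac12(n\otimes n^*+n^*\otimes n)=-\diag v_n .
\end{equation}

We write a diagonal strain as $e(u)=\mathrm{Id}-\diag w$. With $\one:=(1,1,1)$, the inclusion \eqref{eq:incl} becomes
\[
w\in K:=\Big\{z\in[0,\infty)^3:\ z_1+z_2+z_3=3,\ \min_iz_i=0\Big\}\cup\{\one\},
\]
and we call $w$ a \emph{solution} as well. We have $e(u)=\frac13\sum_iw_ie_i$, and austenite corresponds to $w=\one$. The \emph{volume fractions} of a solution are $\theta_0:=\chi_{\{w=\one\}}$ and $\theta_i:=\frac13(w_i-\theta_0)$, in agreement with Theorem \ref{thm:main}(i). The basic observation is
\begin{equation}\label{eq:lattice}
K\cap\Z^3=\{z\in\Z^3:\ z_1,z_2,z_3\ge0,\ z_1+z_2+z_3=3\}.
\end{equation}

Identities between functions or sets hold up to null sets, and ranges, minima and maxima of measurable functions are the essential ones. We write $I_\rho:=(-\rho,\rho)$, and $a\lesssim b$ if $a\le Cb$ with a universal constant $C$.

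\subsection{Description of the limiting configurations}\label{subsec:conf}

A \emph{twin} with normal $n\in N_i$ is a function $W(x)=E_{i+1}+\chi_A(x\cdot n)v_i$ with $A\subset\R$ measurable. It takes values in $\{E_{i+1},E_{i-1}\}$ and represents a stress-free laminate of these two variants. It is allowed to be constant.

\begin{Def}
A \emph{three-twin average} is a function $w=W^1+W^2+W^3$ on $\R^3$, where $W^1,W^2,W^3$ are twins with arbitrary, not necessarily distinct, normals.
\end{Def}

Its strain is the arithmetic mean of the strains of the three twins, and austenite occupies the points at which they show three different variants. If $W$ is a twin with normal in $N_1$, then
\begin{equation}\label{eq:habit}
w=E_1+E_2+W
\end{equation}
describes parallel habit planes between austenite and the mixture $\frac13e_1+\frac23e_2$. The three-dimensional example of \cite[Lemma 2.2]{S1} is also a three-twin average.

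\begin{Def}
A \emph{fourfold crossing} is a function $w$ on $\R^3$ such that, for some index $i$,
\[
w_{i+1}=\sum_{n\in N_{i-1}}\chi_{A_n}(x\cdot n),\qquad w_{i-1}=\sum_{n\in N_{i+1}}\chi_{A_n}(x\cdot n),\qquad w_i=3-w_{i+1}-w_{i-1},
\]
where the four measurable sets $A_n\subset\R$ are such that $\bigcap_{n\in N\setminus N_i}\{x\cdot n\in A_n\}$ is a null set.
\end{Def}

An example is
\[
w_2=\chi_{\{x_1+x_2>0\}}+\chi_{\{x_1-x_2>0\}},\qquad w_3=\chi_{\{x_1+x_3<0\}}+\chi_{\{x_1-x_3<0\}},
\]
in which austenite fills the cone $\{|x_1|<\min(|x_2|,|x_3|)\}$. It jumps across four planes through the origin, so it is not a three-twin average on any $B_r$. By Theorem \ref{thm:limits} it occurs in a finite-energy limit.

We refer to both families as \emph{lattice configurations}. They have the form
\begin{equation}\label{eq:intform}
w(x)=c+\sum_{n\in N}k_n(x\cdot n)v_n
\end{equation}
with $c\in\Z^3$ and bounded \emph{profiles} $k_n:\R\to\Z$. The profiles are unique up to additive constants by Lemma \ref{lem:decomp}. By \eqref{eq:rankone}, the function \eqref{eq:intform} corresponds to the displacement
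\begin{equation}\label{eq:displ}
u(x)=(\mathrm{Id}-\diag c)x+\sum_{n\in N}\Big(\int_0^{x\cdot n}k_n(s)\intd s\Big)n^* .
\end{equation}
Together with \eqref{eq:lattice}, this shows that lattice configurations are solutions.

The configurations without austenite are given by the following result.

\begin{thm}[Simon {\cite[Theorem 2.1]{S1}}]\label{thm:simon}
There is a universal $r_0>0$ such that the volume fractions of every solution of $e(u)\in\K$ on $B_1$ have one of the following forms on $B_{r_0}$. Here $i$ is an index, $a,b,b_j$ are constants, and all functions and sets are measurable.
\begin{enumerate}
\item Two-variant configuration: $\theta_i=0$ and $\theta_{i+1}=f(x\cdot n_i^+)+\tilde f(x\cdot n_i^-)+ax_i$.
\item Second-order laminate: $\theta_i=a\,x\cdot n+b$ and $\theta_{i+1}=(1-\theta_i)\chi_A(x\cdot n)$ with $n\in N_i$.
\item Checkerboard: $\theta_{i-1}=a\chi_A(x\cdot n)$ and $\theta_{i+1}=(1-a)\chi_{A'}(x\cdot m)$ with $n\in N_{i+1}$ and $m\in N_{i-1}$.
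\item Triple intersection: for all $j$,
\[
\theta_j=(as_{j+1}+b_{j+1})\chi_{\R\setminus J_{j+1}}(s_{j+1})+(as_{j-1}+b_{j-1})\chi_{J_{j-1}}(s_{j-1}).
\]
Here $s_j=x\cdot n_j$ with $n_j\in\pm N_j$ and $\sum_jn_j=0$, we have $\sum_jb_j=1$, and the $J_j$ are equally oriented half-lines with endpoints $x_0\cdot n_j$ for some point $x_0$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:local}
The caps $\{x\cdot n_1^+>1.3\}$ and $\{x\cdot n_3^+>1.3\}$ of $B_1$ are non-empty and disjoint. Hence
\[
w=(1,2,0)+\chi_{\{x\cdot n_1^+>1.3\}}v_1+f(x\cdot n_3^+)v_3
\]
is a solution on $B_1$ for every measurable $f:\R\to[0,1]$ vanishing on $(-\infty,1.3]$. It contains austenite but need not be integer-valued. So Theorem \ref{thm:main}(ii) is false with $r=1$.
\end{remark}

\subsection{Summable layers}\label{subsec:layers}

Let $w$ be a lattice configuration containing austenite. Let $V_n$ be the range of $k_n$, and call $n$ \emph{active} if $k_n$ is not constant.

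\begin{Def}\label{def:summable}
Let $n\in N_i$ be active. A value $p\in V_n$ is \emph{exempt} if $\theta_i=0$ on $\{x:k_n(x\cdot n)=p\}$. The configuration has \emph{summable layers} if for every active $n$, every non-exempt $p\in V_n$ and every $\rho>0$, the set $\{k_n=p\}\cap I_\rho$ is, up to a null set, a union of disjoint open intervals $J_1,J_2,\dots$ with
\[
\sum_l|J_l|^{\frac13}<\infty .
\]
\end{Def}

A layer with an exempt value contains only austenite and those two variants that can be laminated parallel to it. Nothing in it has to branch towards its faces. Exempt values occur only if at most two normals are active; see Lemma \ref{lem:exempt}.

In example \eqref{eq:habit} the austenite layers are exempt, so the condition is that the cube roots of the thicknesses of the martensite layers be summable. These layers may be dense. Hence the austenite in a finite-energy limit can be a nowhere dense set of positive measure.

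\section{Outline of the proof}\label{sec:outline}

We work on the convex sets
\[
D_\rho:=\{x\in\R^3:|x\cdot n|<\rho\text{ for all }n\in N\},\qquad B_{\rho/\sqrt2}\subset D_\rho\subset B_\rho .
\]
We first deduce the theorems from the statements of this section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is shown in Subsection \ref{subsec:incl}. In (ii), if there is no austenite in $B_r$, apply Theorem \ref{thm:simon} on $B_r$. Otherwise rescale $B_r$ to $B_{1/\sqrt2}\subset D_1$. The solution is then defined on $B_{700}\supset D_{594}$. Since $594=54\cdot11$, Proposition \ref{prop:quant}, rescaled, shows that $w$ is integer-valued on $D_{11}$. By Proposition \ref{prop:class} it agrees with a lattice configuration on $D_1$.

The first assertion of (iii) was checked after \eqref{eq:displ}. A solution on $\R^3$ that contains austenite is integer-valued by Proposition \ref{prop:quant} at all large scales, and Proposition \ref{prop:class} applies.
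\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
The two implications are Propositions \ref{prop:nec} and \ref{prop:suff}.
\end{proof}

\subsection{The differential inclusion}\label{subsec:incl}

All that we need to know about bounded energy sequences is collected in the next statement. It combines Proposition 8, Corollary 9, Lemma 10 and Proposition 11 (the transport property) of \cite{S2}, which build on \cite{CO12}. The set $T_n$ is the region that is microscopically twinned with normal $n$. The functions $a$ and $b$ are multiples of the Lebesgue densities of the limiting interfacial and elastic energies.

\begin{prop}[Simon \cite{S2}]\label{prop:known}
Let $(u,\theta)$ be a finite-energy limit. Then $\theta_0\in\{0,1\}$, and there are pairwise disjoint measurable sets $T_n\subset B_1$, $n\in N$, with
\begin{equation}\label{eq:Tn}
\{0<\theta_i<1\}=\bigcup_{n\in N\setminus N_i}T_n\qquad\text{for }i=1,2,3.
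\end{equation}
Moreover, there are non-negative $a,b\in L^1(B_1)$ and, for $i=1,2,3$ and $\delta>0$, non-negative functions $\tau_i^\delta$ with
\[
18\theta_i(1-\theta_i)-\delta a\le\tau_i^\delta\le18\theta_i(1-\theta_i)
\]
and the following property. For $n\in N\setminus N_i$ and every unit vector $d\perp n$, the function $\psi=\tau_i^\delta\chi_{T_n}$ satisfies $\partial_d\psi\in L^2(B_1)$ and $|\partial_d\psi|\le\delta^{-1}\psi^{\frac12}b^{\frac12}$.
\end{prop}

On $T_n$ with $n\in N_j$, equation \eqref{eq:Tn} and disjointness give $\theta_{j\pm1}\in(0,1)$ and $\theta_j\notin(0,1)$. Therefore
\begin{equation}\label{eq:onTn}
\theta_0=\theta_j=0\quad\text{on }T_n\text{ for }n\in N_j .
\end{equation}
Outside of the sets $T_n$ all volume fractions are $0$ or $1$. The bound on the elastic energy gives $e(u)=\sum_i\theta_ie_i$. This proves Theorem \ref{thm:main}(i).

\subsection{Decomposing the strain}

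Let $d_0:=(1,1,1)$ and $d_i:=2E_i-d_0$ for $i=1,2,3$. These are the vertices of a regular tetrahedron. We write $x=\frac12\sum_{a=0}^3y_ad_a$ and regard functions of $x$ as functions of $y\in\R^4$ that are invariant under adding the same number to all $y_a$. Then
\[
x\cdot n_i^+=y_0-y_i,\qquad x\cdot n_i^-=y_{i+1}-y_{i-1},
\]
and $D_\rho$ becomes $\{|y_a-y_b|<\rho\text{ for all }a,b\}$. So the normals correspond to the edges of the tetrahedron, and each $N_i$ to a pair of opposite edges. We will use two consequences.
\begin{itemize}
\item Every permutation of the vertices is induced by a signed permutation matrix $Q$. The map $u\mapsto Qu(Q^T\cdot)$ preserves solutions and permutes the components of $w$. We may therefore permute the $y_a$.
\item Three distinct normals form either a triangle or a spanning tree. In the first case they are linearly dependent and lie in three different sets $N_i$. In the second case they form a basis, and a point whose three corresponding coordinates $x\cdot n$ lie in $I_\rho$ belongs to $D_{3\rho}$.
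\end{itemize}

The following decomposition is due to Dolzmann and M\"uller \cite{DM}; see also \cite{CO12} and \cite[Lemma 3.2]{S1}. We include a short proof that does not shrink the domain.

\begin{lemma}\label{lem:decomp}
Let $w$ be a solution on $D_R$, $0<R\le\infty$. There are an affine map $g$ and profiles $f_n\in L^\infty_{loc}(I_R)$, unique up to affine functions, such that $w=g+\sum_{n\in N}f_n(x\cdot n)v_n$.
\end{lemma}

Writing $f_{ab}$ for the profile with argument $y_a-y_b$, this reads
\begin{equation}\label{eq:decomp}
\begin{aligned}
w_1&=g_1+f_{02}+f_{31}-f_{03}-f_{12},\\
w_2&=g_2+f_{03}+f_{12}-f_{01}-f_{23},\\
w_3&=g_3+f_{01}+f_{23}-f_{02}-f_{31}.
\end{aligned}
\end{equation}
By \emph{renormalizing} we mean subtracting an affine function from a profile and compensating in $g$. We fix Borel representatives of the profiles and define $w$ everywhere by \eqref{eq:decomp}. Since $w_1$ does not involve $f_{01}$, its restriction to any plane $\{y_0-y_1=\alpha\}$ does not depend on this choice, up to null sets of the plane.

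A function is \emph{affine modulo $\Z$} if it is the sum of an affine and an integer-valued function. We need the following variant of the classical regularity theory for the Cauchy and Pexider equations.

\begin{lemma}\label{lem:steinhaus}
Let $P\subset\R$ have positive measure, let $J$ be an open interval, and let $F,G,H$ be real measurable functions.
\begin{enumerate}[(a)]
\item If $F(t-s)=H(t)$ for almost all $(s,t)\in P\times J$, then $H$ is constant on $J$.
\item If $F(t-s)+G(s)+H(t)\in\Z$ for almost all $(s,t)\in P\times J$, then $H$ is affine modulo $\Z$ on $J$. So is $F(\cdot-s)$ for almost every $s\in P$.
\end{enumerate}
\end{lemma}

\subsection{Planarity modulo integers}

We call $p$ a \emph{cluster value} of $f$ at $\alpha$ if $(\alpha,p)$ lies in the support of the image of Lebesgue measure under $s\mapsto(s,f(s))$. We say that $f$ \emph{jumps by} $t>0$ at $\alpha$ if it has cluster values $p$ and $p+t$ there. A locally bounded function without jumps in an open interval has a continuous representative, because the support is then a closed and locally bounded graph.

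The idea of examining a plane across which one profile is discontinuous is taken from \cite[Proposition 3.6]{S1}. Without austenite it yields a direction in which $w$ is constant, unless one variant is absent. With austenite it yields a direction in which $w$ is constant modulo $\Z^3$.

\begin{lemma}\label{lem:jump}
Let $w$ be a solution on $D_{6\rho}$ containing austenite in $D_\rho$. Suppose that $f_{01}$ jumps by $t$ at $\alpha\in I_\rho$.
\begin{enumerate}[(a)]
\item For some $b\in\{2,3\}$, the three profiles involving $y_b$ can be renormalized so that they are integer-valued on $I_\rho$ and $g$ does not depend on $y_b$.
\item If $t\in\Z$, then $w_1(\alpha,0,y_2,y_3)\in\Z$ for almost all $(y_2,y_3)\in I_{3\rho}^2$.
\end{enumerate}
\end{lemma}

\subsection{Quantization of the volume fractions}

If the three integer-valued profiles in Lemma \ref{lem:jump} are constant, the solution is planar. This case needs its own argument, since planar solutions without austenite need not be integer-valued.

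\begin{lemma}\label{lem:planar}
Let $w$ be a solution on $D_8$ that does not depend on $y_0$ and contains austenite in $D_1$. Then $w\in\Z^3$ on $D_1$.
\end{lemma}

If they are not constant, one of them jumps by an integer, and Lemma \ref{lem:jump} can be applied a second time. This gives the central step of the paper.

\begin{prop}\label{prop:quant}
Let $w$ be a solution on $D_{54}$ containing austenite in $D_1$. Then $w\in\Z^3$ on $D_1$.
\end{prop}

\subsection{Classification of integer-valued solutions}

By \eqref{eq:lattice} it remains to solve the inequalities $w_i\ge0$. Each involves four profiles whose arguments satisfy a linear relation, so the profiles cannot be minimized independently. Chaining the three inequalities compares one profile with a reflection of itself, and such a comparison must be an equality. As a result, one of the six profiles is constant.

\begin{lemma}\label{lem:star}
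Let $w$ be a solution on $D_{13\rho}$ of the form \eqref{eq:decomp} with constant $g$. If $f_{01},f_{02},f_{03}$ are integer-valued and non-constant on $I_\rho$, then $f_{23}$ is constant on $I_\rho$.
\end{lemma}

Once a profile is constant, two of the inequalities involve only independent variables, and the classification reduces to counting.

\begin{prop}\label{prop:class}
A solution on $D_{117}$ that is integer-valued on $D_{11}$ agrees with a lattice configuration on $D_1$. An integer-valued solution on $\R^3$ is a lattice configuration.
\end{prop}

\subsection{The energy of a layer}

To prove that summability is necessary, we first show that every plane in a non-exempt layer with normal $n\in N_i$ contains a fixed amount of a mixture involving variant $i$. Such a mixture cannot be laminated parallel to the layer.

\begin{lemma}\label{lem:exempt}
Let $w$ be a lattice configuration containing austenite. If fewer than four normals are active, it is a three-twin average. Let $n\in N_i$ be active and $p\in V_n$.
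\begin{enumerate}[(a)]
\item If $p$ is not exempt, there are a basis $\{n,l,m\}\subset N$ and values $p_l\in V_l$, $p_m\in V_m$ with the following property. With $p_n=p$ and arbitrary $p_q\in V_q$ for the other three normals, the vector $z=c+\sum_{q\in N}p_qv_q$ satisfies $z_i\in\{1,2\}$ and $z\ne\one$.
\item If $p$ is exempt, it is the only exempt value in $V_n$, at most two normals are active, and $n^*$ is not active.
\end{enumerate}
\end{lemma}

The next lemma bounds the cost of ending such a mixture. It is the argument behind the lower bound near a flat habit plane in \cite[Lemma 4]{S2}, combined with the maximal inequality.

\begin{lemma}\label{lem:Gamma}
In the setting of Proposition \ref{prop:known}, let $n\in N$ and $0\ne d\perp n$. There is a non-negative $\Gamma\in L^1(B_1)$ such that $|t|^{-\frac23}\le\Gamma(x)$ for almost all $(x,t)$ with $x\in T_n$, $w(x)\in\Z^3$ and $x+td\in B_1\setminus T_n$.
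\end{lemma}

\begin{prop}\label{prop:nec}
Let $r=10^{-6}$. A finite-energy limit containing austenite in $B_r$ has on $B_r$ the volume fractions of a lattice configuration with summable layers.
\end{prop}

For the converse we fill each cell of the configuration with the branching pattern of Kohn and M\"uller \cite{KM92,KM94}. For other three-dimensional versions of that pattern see \cite{CO09,RT}.

\begin{prop}\label{prop:suff}
The volume fractions of a lattice configuration that contains austenite and has summable layers agree on $B_1$ with those of a finite-energy limit.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Decomposing the strain}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
All derivatives are distributional. Since $e(u)$ is diagonal and trace-free,
\[
\partial_2\partial_3u_1=-\partial_1\partial_2u_3=\partial_1\partial_3u_2=-\partial_2\partial_3u_1,\qquad(\partial_1^2-\partial_2^2-\partial_3^2)u_1=\partial_1\operatorname{div}u=0 .
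\]
Hence $(\partial_1^2-(\partial_2\pm\partial_3)^2)w_1=0$, that is, $\partial_{y_0}\partial_{y_1}w_1=\partial_{y_2}\partial_{y_3}w_1=0$. By symmetry, $\partial_{y_a}\partial_{y_b}w_i=0$ whenever the edge $ab$ belongs to $N_i$.

Since $w_1+w_2+w_3=3$, it follows that $\partial_{y_0}\partial_{y_1}w=hv_1$ with $h=-\partial_{y_0}\partial_{y_1}w_2$. The two equations for $w_2$ give $\partial_{y_2}h=\partial_{y_3}h=0$. As $D_R$ is convex, $h$ is a distribution in $y_0-y_1$ alone. Choose a distribution $f_{01}$ on $I_R$ with $-f_{01}''=h$, and define the other profiles in the same way. Any decomposition has to satisfy these equations, which gives the uniqueness.

The remainder $g:=w-\sum_nf_nv_n$ satisfies $\partial_{y_a}\partial_{y_b}g=0$ for $a\neq b$. Because $\sum_a\partial_{y_a}g=0$, all its second derivatives vanish, so $g$ is affine.

On a compact subinterval of $I_R$ and for small $t,t'$, the distribution
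\[
f_{01}(\cdot+t+t')-f_{01}(\cdot+t)-f_{01}(\cdot+t')+f_{01}
\]
is, up to sign, a mixed difference of $w_2$ in $y_0$ and $y_1$. It is therefore bounded by $6$. Averaging in $t$ and $t'$ against a mollifier shows that $f_{01}$ is locally the sum of a smooth and a bounded function. The same holds for the other profiles.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:steinhaus}]
After removing a null set from $P$, the hypothesis holds for every $s\in P$ and almost every $t\in J$. By Steinhaus' theorem, for every small $h$ there is $s\in P$ with $s+h\in P$. We compare the hypothesis at $(s,t)$ and at $(s+h,t+h)$.

In (a) we get $H(\cdot+h)=H$ on $J\cap(J-h)$ for all small $h$, so $H$ is constant.

In (b) the function $\beta:=e^{2\pi\mathrm iH}$ satisfies $\beta(\cdot+h)=\gamma(h)\beta$ on $J\cap(J-h)$ with constants $\gamma(h)$. Testing with $\varphi\in C_c^\infty(J)$ such that $\int\beta\varphi\ne0$ shows that $\gamma$ is smooth near $0$. Hence $\beta'=\gamma'(0)\beta$ in the sense of distributions. Since $|\beta|=1$, we obtain $\beta=e^{2\pi\mathrm i\ell}$ with $\ell$ real and affine. The claim about $F$ then follows from the hypothesis.
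\end{proof}

\subsection{Planarity modulo integers}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Let $p$ and $p+t$ be cluster values of $f_{01}$ at $\alpha$.

\step{Step 1: The two traces.}
For $s\in I_\rho$ and $(y_2,y_3)\in I_{3\rho}^2$ the point $(s,0,y_2,y_3)$ lies in $D_{6\rho}$. Write
\[
w(s,0,y_2,y_3)=f_{01}(s)v_1+G_s(y_2,y_3).
\]
Apart from the affine term, $G_s$ depends on $s$ only through $f_{02}(s-y_2)$ and $f_{03}(s-y_3)$. So $s\mapsto G_s$ is continuous in $L^1_{loc}(I_{3\rho}^2)$. For almost every $s$ the left-hand side lies in $K$ almost everywhere. We can choose such $s_k\to\alpha$ with $f_{01}(s_k)\to p$, and likewise for $p+t$. Since $K$ is closed, $z:=pv_1+G_\alpha$ satisfies
\[
z\in K\quad\text{and}\quad z+t(0,-1,1)\in K\qquad\text{almost everywhere in }I_{3\rho}^2 .
\]
Note that $z_1(y_2,y_3)=w_1(\alpha,0,y_2,y_3)$.

The points of $K$ with first coordinate $\sigma>0$ are $(\sigma,3-\sigma,0)$ and $(\sigma,0,3-\sigma)$, together with $\one$ if $\sigma=1$. So where $z_1>0$, either $z=(3-t,t,0)$, or $t=1$ and $z\in\{(1,2,0),\one\}$. In all cases
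\begin{equation}\label{eq:mod}
z\in(-t,t,0)+\Z^3\qquad\text{on }\{z_1>0\}.
\end{equation}
This proves (b).

\step{Step 2: The set $\{z_1>0\}$ contains a strip.}
This step plays the role of \cite[Lemma 3.9]{S1}. The function $w_1$ is the sum of a function independent of $y_0$ and one independent of $y_1$. Therefore
\begin{multline*}
w_1(y_0,y_1,y_2,y_3)+w_1(y_1+\alpha,y_0-\alpha,y_2,y_3)\\
=z_1(y_2-y_0+\alpha,\,y_3-y_0+\alpha)+z_1(y_2-y_1,\,y_3-y_1).
\end{multline*}
For $y\in D_\rho$ the second point on the left lies in $D_{3\rho}$, and the arguments on the right lie in $I_{2\rho}^2$. The left-hand side is at least $1$ at almost every austenite point $y\in D_\rho$. Hence $z_1>0$ on a subset of $I_{2\rho}^2$ of positive measure.

By \eqref{eq:decomp} we have $z_1=\phi(y_2)+\psi(y_3)$. As $z_1\ge0$, we can shift a constant between the summands so that $\phi,\psi\ge0$ on $I_{3\rho}$. Exchanging $y_2$ and $y_3$ if necessary, we find $P\subset I_{2\rho}$ of positive measure on which $\phi>0$. Then $z_1>0$ on $P\times I_{3\rho}$.

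\step{Step 3: Proof of (a) with $b=3$.}
By \eqref{eq:mod}, both
\begin{align*}
z_2&=g_2(\alpha,0,y_2,y_3)+f_{03}(\alpha-y_3)+f_{12}(-y_2)-p-f_{23}(y_2-y_3),\\
z_3&=g_3(\alpha,0,y_2,y_3)+p+f_{23}(y_2-y_3)-f_{02}(\alpha-y_2)-f_{31}(y_3)
\end{align*}
are constant modulo $\Z$ on $P\times I_{3\rho}$. By Lemma \ref{lem:steinhaus}(b) and Fubini's theorem, there is $s\in P$ such that $f_{03}(\alpha-y_3)$, $f_{31}(y_3)$ and $f_{23}(s-y_3)$ are affine modulo $\Z$ in $y_3\in I_{3\rho}$, and $z(s,\cdot)$ is constant modulo $\Z^3$.

Renormalize these three profiles so that the three functions become integer-valued. This does not change $z$, and in each case the arguments cover $I_\rho$. Now the affine map $y_3\mapsto g(\alpha,0,s,y_3)$ is constant modulo $\Z^3$ on $I_{3\rho}$. So $g$ does not depend on $y_3$.
\end{proof}

\subsection{Quantization of the volume fractions}

\begin{proof}[Proof of Lemma \ref{lem:planar}]
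Since $\partial_{y_0}w=0$, the profiles $f_{0j}$ are affine, and we absorb them into $g$. Put $s_j:=y_{j+1}-y_{j-1}$ and $f_j:=f_{n_j^-}$. Then $w$ and $g$ are functions on the hexagon $\{s_1+s_2+s_3=0,\ |s_j|<8\}$, on which any two of the $s_j$ are coordinates.

\step{Step 1: Removing the affine part.}
By renormalizing $f_2$ and $f_3$ we arrange $g_1=1$. By renormalizing $f_1$ we arrange $g_2=1+as_3$ for some $a\in\R$. Then $g_3=1-as_3$. In the austenite,
\[
f_3(s_3)=f_2(s_2),\qquad f_3(s_3)+as_3=f_1(s_1).
\]
For $s_3$ in a set of positive measure, the corresponding section of the austenite in $D_1$ has positive length. For these $s_3$, the numbers $f_3(s_3)$ and $f_3(s_3)+as_3$ are values that $f_2$ and $f_1$, respectively, take on sets of positive measure. There are only countably many such values, so $a=0$.

It also follows that $f_1$, $f_2$, $f_3$ all equal one and the same constant on a part of $D_1$ of positive measure. Subtracting this constant from the three profiles, we obtain
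\[
w_i=1+f_{i+1}(s_{i+1})-f_{i-1}(s_{i-1}),
\]
and each set $Z_j:=\{f_j=0\}\cap I_1$ has positive measure. We have to show that $f_j\in\Z$ on $I_1$.

Let $m_j$ and $M_j$ be the minimum and maximum of $f_j$ on $I_4$. From $w_{j-1}\ge0$ we get
\begin{equation}\label{eq:mM}
M_{j+1}\le m_j+1,\qquad\text{and hence}\qquad-1\le m_j\le0\le M_j\le1 .
\end{equation}

\step{Step 2: The case that $M_{j+1}<1$ and $m_{j-1}>-1$ for some $j$.}
We may assume $j=1$. For almost all $(s_1,s_2)\in Z_1\times I_3$ we have $w_2=1+f_3>0$ and $w_3=1-f_2>0$. So either $w=\one$, and then $f_2=f_3=0$, or $w_1=0$. In the latter case $f_3=f_2+1$, and \eqref{eq:mM} forces $f_2=m_2$ and $f_3=m_2+1$. In both cases
\[
m_2\,f_3(-s_1-s_2)=(m_2+1)f_2(s_2).
\]
By Lemma \ref{lem:steinhaus}(a) the right-hand side is constant on $I_3$, and it vanishes on $Z_2$. Thus $f_2=0$ on $I_3$ if $m_2\ne-1$, and $f_3=0$ on $I_2$ if $m_2=-1$.

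So one profile vanishes on $I_2$. Let $k,l$ be the indices of the other two, in either order. For almost all $(s_k,s_l)\in Z_k\times I_1$ we have $w_l=1$ and $w_k=1\pm f_l(s_l)$. Every point of $K$ with a coordinate equal to $1$ lies in $\Z^3$. Hence $f_l\in\Z$ on $I_1$.

\step{Step 3: The case that $M_{j+1}=1$ or $m_{j-1}=-1$ for every $j$.}
If $M_{j+1}=1$ for some $j$, then $m_j=0$ by \eqref{eq:mM}, and the assumption for $j+1$ gives $M_{j+2}=1$. By iteration, all profiles take values in $[0,1]$ on $I_4$. At almost every point with $s_1\in I_1$, $0<f_1(s_1)<1$ and $s_3\in Z_3$ we then have
\[
w_1=1+f_2>0,\qquad w_2=1-f_1\in(0,1),\qquad w_3=1+f_1-f_2>0,
\]
so that $w\notin K$. Hence $f_1\in\{0,1\}$ on $I_1$.

If no $M_j$ equals $1$, then all $m_j$ equal $-1$, and by \eqref{eq:mM} all profiles take values in $[-1,0]$ on $I_4$. At almost every point with $s_1\in I_1$, $-1<f_1(s_1)<0$ and $s_2\in Z_2$ we have
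\[
w_1=1-f_3>0,\qquad w_2=1+f_3-f_1>0,\qquad w_3=1+f_1\in(0,1).
\]
Hence $f_1\in\{-1,0\}$ on $I_1$. In both situations the same holds for $f_2$ and $f_3$ by cyclic symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quant}]
If no profile jumps in $I_1$, then $w$ is continuous on $D_1$. As $\one$ is an isolated point of $K$, we get $w=\one$ on $D_1$.

Otherwise we apply Lemma \ref{lem:jump}(a) with $\rho=9$. After permuting the $y_a$, the profiles $f_{01},f_{02},f_{03}$ are integer-valued on $I_9$, and $g$ does not depend on $y_0$. If these three profiles are constant on $I_8$, Lemma \ref{lem:planar} gives the claim.

In the remaining case we may assume that $f_{01}$ is not constant on $I_8$. It then jumps by an integer at some $\alpha\in I_8$. For almost every $y\in D_1$, normalized by $y_1=0$, the difference
\begin{multline*}
w_1(y)-w_1(\alpha,0,y_2,y_3)\\
=f_{02}(y_0-y_2)-f_{02}(\alpha-y_2)-f_{03}(y_0-y_3)+f_{03}(\alpha-y_3)
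\end{multline*}
is an integer, since all arguments lie in $I_9$. By Lemma \ref{lem:jump}(b), $w_1\in\Z$ on $D_1$.

Lemma \ref{lem:jump}(a), applied to this second jump, shows that $f_{23}$ and one of $f_{12},f_{31}$ are affine modulo $\Z$ on $I_9$. By \eqref{eq:decomp}, one of $w_2,w_3$ is then affine modulo $\Z$ on $D_1$. It equals $1$ on a set of positive measure, so its affine part is an integer constant. Thus two components of $w$ are integer-valued on $D_1$, and so is the third.
\end{proof}

\subsection{Classification of integer-valued solutions}

\begin{proof}[Proof of Lemma \ref{lem:star}]
Write $f_j^\pm:=f_{n_j^\pm}$, so that $f_j^+=f_{0j}$ and $f_1^-=f_{23}$. In the coordinates $a=y_0-y_j$, $b=y_0-y_{j+1}$ and $s=y_{j+1}-y_{j-1}$, the inequality $w_{j-1}\ge0$ reads
\begin{equation}\label{eq:chain}
f_{j+1}^-(a-b-s)-f_j^-(s)\le g_{j-1}+f_j^+(a)-f_{j+1}^+(b).
\end{equation}
It holds for almost all $(a,b,s)\in I_\rho^2\times I_{11\rho}$, as these points lie in $D_{13\rho}$.

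By assumption there are sets $A_j,A_j'\subset I_\rho$ of positive measure with $f_j^+(b_j)\ge f_j^+(a_j)+1$ for $a_j\in A_j$ and $b_j\in A_j'$. Given such points and $s\in I_{7\rho}$, put
\[
s_1:=s,\qquad s_{j+1}:=a_j-b_{j+1}-s_j\quad\text{for }j=1,2,3,
\]
where $b_4=b_1$ but $s_4$ is a new point. Then $s_1,s_2,s_3\in I_{11\rho}$, and $s_4=\sigma-s$ with
\[
\sigma:=(a_1-b_2)-(a_2-b_3)+(a_3-b_1)\in I_{6\rho}.
\]
Each triple $(a_j,b_{j+1},s_j)$ is a surjective linear function of the seven variables. So \eqref{eq:chain} holds for all three triples for almost every choice of these variables. Adding the three inequalities and using $g_1+g_2+g_3=3$ gives
\[
f_1^-(\sigma-s)-f_1^-(s)\le3+\sum_{j=1}^3\big(f_j^+(a_j)-f_j^+(b_j)\big)\le0 .
\]
By Fubini's theorem there is a set $P\subset I_{6\rho}$ of positive measure such that, for every $\sigma\in P$, we have $f_1^-(\sigma-s)\le f_1^-(s)$ for almost all $s\in I_{7\rho}$. If $s\in I_\rho$, we may also apply this with $\sigma-s$ in place of $s$. Hence $f_1^-(\sigma-s)=f_1^-(s)$ on $P\times I_\rho$, and Lemma \ref{lem:steinhaus}(a) concludes the proof.
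\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
We first treat the local statement.

\step{Step 1: The profiles are integer-valued, and one of them is constant.}
Fix a generic $(y_2,y_3)\in I_1^2$. For almost all $(y_1,y_0)\in I_1\times I_{10}$, the integer $w_2$ has the form $-f_{01}(y_0-y_1)+G(y_1)+H(y_0)$. By Lemma \ref{lem:steinhaus}(b), $f_{01}$ is affine modulo $\Z$ on $I_9$. By symmetry we can renormalize all profiles to be integer-valued on $I_9$. Then $g$ is integer-valued on $D_9$, hence constant.

By Lemma \ref{lem:star} with $\rho=9$, some profile is constant on $I_9$. By symmetry we may assume that it is $f_{23}$, and we absorb its value into $g$.

\step{Step 2: Solving $w_2\ge0$ and $w_3\ge0$.}
On $I_3$ define the non-negative integer-valued functions
\[
h:=f_{01}-\min_{I_3}f_{01},\qquad
h_n:=\begin{cases}f_n-\min_{I_3}f_n&\text{if }n\in N_3,\\ \max_{I_3}f_n-f_n&\text{if }n\in N_2,\end{cases}
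\]
and let $H:=\max_{I_3}h$. On $D_3$, equation \eqref{eq:decomp} becomes
\begin{equation}\label{eq:count}
\begin{gathered}
w_1=\mu_1-\sum_{n\in N_2\cup N_3}h_n,\\
w_2=\mu_2+(H-h)+\sum_{n\in N_3}h_n,\qquad w_3=\mu_3+h+\sum_{n\in N_2}h_n,
\end{gathered}
\end{equation}
with integers $\mu_i$ satisfying $\mu_1+\mu_2+\mu_3+H=3$.

The three normals appearing in $w_2$ form a basis. Any values of the corresponding coordinates in $I_3$ are taken at a point of $D_9$, where $f_{23}$ vanishes and the formula for $w_2$ is still valid. So the three non-constant terms vanish simultaneously on a set of positive measure, which gives $\mu_2\ge0$. Likewise $\mu_3\ge0$, and therefore $\mu_1\le3$.

\step{Step 3: Solving $w_1\geq 0$.}
For $n\in N_2\cup N_3$ let $H_n:=\max_{I_1}h_n$. Any three of these four normals form a basis. So three of the functions $h_n$ take the values $H_n$ simultaneously on a subset of $D_3$ of positive measure, and the fourth is non-negative there. Hence the sum of any three $H_n$ is at most $\mu_1$.

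Suppose that all $H_n\ge1$. Then all $H_n=1$, $\mu_1=3$ and $\mu_2=\mu_3=H=0$. Let $A_n:=\{h_n=1\}\cap I_1$. The intersection of the four sets $\{x\cdot n\in A_n\}$ lies in $D_3$, and $w_1=-1$ on it. So it is a null set, and $w$ agrees with a fourfold crossing on $D_1$.

Suppose that some $H_n=0$. Then $\mu_1':=\mu_1-\sum_nH_n\ge0$, and on $D_1$ we can write \eqref{eq:count} as
\begin{align*}
w={}&\mu_1'E_1+\mu_2E_2+\mu_3E_3+\big[(H-h)E_2+hE_3\big]\\
&+\sum_{n\in N_3}\big[(H_n-h_n)E_1+h_nE_2\big]+\sum_{n\in N_2}\big[(H_n-h_n)E_1+h_nE_3\big].
\end{align*}
Since $h_n=\sum_{l=1}^{H_n}\chi_{\{h_n\ge l\}}$ on $I_1$, the bracket containing $h_n$ is a sum of $H_n$ twins with normal $n$. In the same way the first bracket is a sum of $H$ twins, and the first three terms are sums of constant twins. The total number of twins is $\mu_1+\mu_2+\mu_3+H=3$.

\step{Step 4: The whole space.}
The argument of Step 1 at all scales shows that the profiles are affine modulo $\Z$ on every bounded interval, hence on $\R$. We renormalize them to be integer-valued. By Lemma \ref{lem:star} with large $\rho$, one of them is constant on $\R$, say $f_{23}$. The others are bounded, because $w_2$ and $w_3$ are now bounded sums of functions of independent variables. Steps 2 and 3 apply with all intervals replaced by $\R$.
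\end{proof}

\subsection{The energy of a layer}

\begin{proof}[Proof of Lemma \ref{lem:exempt}]
Consider a fourfold crossing with distinguished index $j$. If one $A_n$ has full measure, then another one is null, because the other three normals form a basis. If one $A_n$ is null, then $w$ is the sum of three twins, each equal to $E_j$ outside of its set $\{x\cdot m\in A_m\}$. This proves the first assertion.

Denote the conclusion of (a) by $(*)$. It implies that $p$ is not exempt, since the three values $p,p_l,p_m$ are taken simultaneously on a set of positive measure. We show that $(*)$ always holds if at least three normals are active.

If four normals are active, then $w$ is a fourfold crossing whose distinguished index is not $i$. So $w_i=\chi_{A_l}(x\cdot l)+\chi_{A_m}(x\cdot m)$ with $m=l^*$ and $l\notin N_i$. We choose the values for which $z_i=2$.

Otherwise $w$ is a three-twin average. Every vector $z$ as in (a) is a sum of values of the three twins. One of them has normal $n$ and never equals $E_i$, so $z_i\le2$.

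Suppose that three normals are active. Each of them carries exactly one twin, which takes both of its values. Let $E_j$ be the value corresponding to $p$, and let $k$ be the index different from $i$ and $j$.
\begin{itemize}
\item Let the active normals form a basis. Since there is austenite, one of the other two twins takes the value $E_i$. Choose this value, and then choose the value of the last twin so that $z\ne\one$.
\item Let them be linearly dependent. Then the other two lie in $N_j$ and $N_k$. For the twin with normal $l\in N_j$ choose the value $E_i$. The last twin never equals $E_k$, so $z_k=0$ and $z_i\ge1$. Complete $n,l$ to a basis by any $m$, and take any $p_m\in V_m$.
\end{itemize}

Finally, suppose that at most two normals are active, and take a basis $\{n,l,m\}$ containing them. The vectors $z$ are then exactly the values of $w$ on $\{k_n(x\cdot n)=p\}$. So $(*)$ holds if and only if $p$ is not exempt. This completes the proof of (a).

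For (b), choose $p_l,p_m$ as at a generic austenite point. Then $z_i=1$ for every value of $k_n$, and $z=\one$ for only one of them. So at most one value is exempt. If $n^*$ is active, we can also change its value without changing $z_i$, and then no value is exempt.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Gamma}]
We may assume $|d|=1$. Choose $i$ with $n\notin N_i$, and let $\psi_\delta:=\tau_i^\delta\chi_{T_n}$ for $\delta\in\{1,\frac12,\frac14,\dots\}$. Let $M$ be the uncentered one-dimensional maximal function in direction $d$ of $b^{1/2}$, extended by zero. Then $M\in L^2$.

On almost every line parallel to $d$, all $\psi_\delta$ are absolutely continuous. Differentiating $(\psi_\delta+\varepsilon)^{1/2}$ along such a line and letting $\varepsilon\to0$, Proposition \ref{prop:known} gives
\[
\big|\psi_\delta^{\frac12}(x+td)-\psi_\delta^{\frac12}(x)\big|\le\frac{|t|M(x)}{2\delta}.
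\]
For $(x,t)$ as in the statement we have $\psi_\delta(x+td)=0$. Also $\theta_i(x)\in\{\frac13,\frac23\}$, so $\psi_\delta(x)\ge4-\delta a(x)$. Choose $\delta$ with $\frac12<\delta(1+a(x))\le1$. Then $1\le|t|M(x)(1+a(x))$. The function $\Gamma:=M^{2/3}(1+a)^{2/3}$ is integrable by H\"older's inequality and has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Rescale $B_r$ to $B_{1/\sqrt2}\subset D_1$. By Theorem \ref{thm:main}, $w$ agrees on $D_{700}$ with a lattice configuration with profiles $k_n$.

\step{Step 1: Truncation.}
Let $V_n(\rho)$ be the range of $k_n$ on $I_\rho$. The quantity $\sum_n(\#V_n(\rho)-1)$ is non-decreasing in $\rho$ and lies in $\{0,\dots,4\}$. So there is $\rho\in\{1,3,9,27,81\}$ such that $V_n:=V_n(\rho)=V_n(3\rho)$ for all $n$.

We construct a lattice configuration $\tilde w$ whose profiles equal $k_n$ on $I_\rho$ and equal a constant from $V_n$ outside of $I_\rho$. For a three-twin average, extend the characteristic function of each twin by its value at one common generic point of $I_\rho$. For a fourfold crossing in which some $A_n\cap I_\rho$ is null, $w$ is a three-twin average on $D_{3\rho}$, and we do the same. If no $A_n\cap I_\rho$ is null, the intersection condition shows that no $A_n$ has full measure in $I_{3\rho}$, and we replace each $A_n$ by $A_n\cap I_\rho$.

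Then $\tilde w=w$ on $D_\rho$, and the profiles of $\tilde w$ have the ranges $V_n$. Let $n\in N_i$ be active and $p\in V_n$ non-exempt for $\tilde w$. It suffices to verify the summability condition for $L:=\{k_n=p\}\cap I_\rho$.

\step{Step 2: Leaving $L$ interrupts a twin.}
Take $l,m,p_l,p_m$ from Lemma \ref{lem:exempt}(a), applied to $\tilde w$. For $s\in I_\rho$ let
\[
P_s:=\big\{x:\ x\cdot n=s,\ x\cdot l\in\{k_l=p_l\}\cap I_\rho,\ x\cdot m\in\{k_m=p_m\}\cap I_\rho\big\}\subset D_{3\rho}.
\]
The area $2\gamma>0$ of $P_s$ does not depend on $s$. On $D_{3\rho}$ every profile $k_q$ of $w$ takes values in $V_q$. So for almost every $s\in L$ we have $\theta_i\in\{\frac13,\frac23\}$ on $P_s$. By \eqref{eq:Tn}, $P_s$ is then covered by the sets $T_q$ with $q\in N\setminus N_i$.

For each such $q$ fix $\xi_q\perp q$ with $\xi_q\cdot n=1$. Let $\Gamma$ be the sum of the four functions given by Lemma \ref{lem:Gamma} for the pairs $(q,\xi_q)$, in the rescaled variables.

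The profiles are integer-valued and translations are continuous in $L^1_{loc}$. So there is a small $t_0>0$ with the following property. For all $s\in I_\rho$ and $|t|<t_0$ there is a subset of $P_s$ of area at least $\gamma$ on which none of the four shifts $x\mapsto x+t\xi_q$ changes the value of any profile other than $k_n$.

Let $s\in L$ and $s+t\in I_\rho\setminus L$ with $|t|<t_0$. Let $x$ belong to this subset and to $T_q$, where $q\in N_j$ and $j\ne i$. Then
\[
w(x+t\xi_q)=w(x)+\big(k_n(s+t)-p\big)v_i .
\]
By \eqref{eq:onTn} we have $w_j(x)=0$, and the $j$-th component of $v_i$ is not zero. So $w_j(x+t\xi_q)\ne0$, and hence $x+t\xi_q\notin T_q$. All this holds outside of a null set of pairs $(x,t)$. Lemma \ref{lem:Gamma} and Fubini's theorem give, for almost all such $(s,t)$,
\begin{equation}\label{eq:Lambda}
|t|^{-\frac23}\le\Lambda(s):=\frac1\gamma\int_{P_s}\Gamma\intd\mathcal H^2,\qquad\text{and}\qquad\Lambda\in L^1(I_\rho).
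\end{equation}

\step{Step 3: Conclusion.}
Let $F$ be the union of $\{\pm\rho\}$ and the support of Lebesgue measure restricted to $I_\rho\setminus L$. By \eqref{eq:Lambda}, for almost every $s\in L$,
\[
\dist(s,F)^{-\frac23}\le\Lambda(s)+t_0^{-\frac23}+(\rho-|s|)^{-\frac23}.
\]
The right-hand side is integrable. So $L\cap F$ is null, and $L$ agrees up to a null set with the open set $I_\rho\setminus F$. The components $J$ of this open set satisfy
\[
\sum_J|J|^{\frac13}\le\sum_J\int_J\dist(s,F)^{-\frac23}\intd s<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
We work on $D_2\supset B_1$, where only the values of the profiles on $I_2$ matter.

\step{Step 1: Reduction to finitely many layers.}
For each active $n$ choose a background value in $V_n$. It is the exempt value if there is one. If four normals are active, it is the value taken outside of $A_n$. Otherwise it is arbitrary. By Lemma \ref{lem:exempt}(b) these rules are consistent, and all other values are non-exempt.

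For each of the other values, write the level set in $I_2$ as a union of intervals as in Definition \ref{def:summable}, and keep the first $M$ of them. Let $k_n^M$ equal $k_n$ on the kept intervals and the background value elsewhere. For inactive $n$ let $k_n^M:=k_n$. Define $w^M$ and $u^M$ by \eqref{eq:intform} and \eqref{eq:displ}.

The function $w^M$ is a solution. Indeed, for a three-twin average its values are sums of three basis vectors, and with four active normals we have only made the sets $A_n$ smaller. As $M\to\infty$, we have $w^M\to w$ in $L^1(D_2)$. The volume fractions $\theta^M$ converge in $L^1(D_2)$ as well, and $u^M\to u$ in $W^{1,2}(D_2)$.

The endpoints of the kept intervals divide $I_2$ into finitely many open intervals, the \emph{layers} of $k_n^M$. A layer is called exempt if the value on it is exempt. An inactive normal has the single, non-exempt layer $I_2$. Up to a null set, every non-exempt layer of an active normal is a union of intervals from Definition \ref{def:summable}. Since $t\mapsto t^{1/3}$ is subadditive,
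\begin{equation}\label{eq:S}
\sum_{n\in N}\ \sum_{J\text{ non-exempt layer of }k_n^M}|J|^{\frac13}\le S,
\end{equation}
with $S<\infty$ independent of $M$.

\step{Step 2: Cells.}
Fix $M$. A \emph{cell} is a non-empty set $C=\bigcap_{m\in N}\{x\cdot m\in J_m\}$, where $J_m$ is a layer of $k_m^M$. The cells are finitely many convex polyhedra that partition $D_2$, and on each of them $w^M$ has a constant value $z$. If $z=\one$ or $z=3E_j$, we fill the cell with the corresponding pure phase and put $u_\eta:=u^M$ there.

In every other cell, $z_i=0$ for exactly one $i$. The layer $J_m$ is not exempt if $m\in N_j$ with $j\neq i$. Otherwise at most two normals would be active, so $w$ itself would take the value $z$, for which $\theta_j>0$, on a part of positive measure of the set $\{k_m(x\cdot m)=p\}$ with the exempt value $p$. By Lemma \ref{lem:exempt}(b), at most one normal in $N_i$ has an exempt value. So we can choose $n\in N_i$ such that $J_m$ is non-exempt for all $m\ne n$. Define on $\R^3$
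\[
\delta_C(x):=\min_{m\ne n}\dist(x\cdot m,\partial J_m).
\]
Estimate $\delta_C^{-2/3}$ by the sum over $m\neq n$. Summing over these disjoint cells and using \eqref{eq:S} gives
\begin{equation}\label{eq:delta}
\sum_C\int_C\delta_C^{-\frac23}\intd x\lesssim S .
\end{equation}

\step{Step 3: A sawtooth function with variable period.}
Fix such a cell. Let $\lambda:=z_{i-1}/3$ and $\ell:=|J_n|$. For $0<h\le\ell$ choose the integer $k\ge0$ with $2^{-k-1}\ell<h\le2^{-k}\ell$. Divide $J_n$ into $2^k$ equal intervals. Split each into a left part of length $h$ and a right part, which may be degenerate. On each part $[a,b]$ set
\[
\Phi(t,h):=\min\{(1-\lambda)(t-a),\ \lambda(b-t)\}.
\]
As $h$ decreases to $2^{-k-1}\ell$, the partition tends to the next dyadic one. So $\Phi$ is continuous and locally piecewise affine, with
\[
0\le\Phi\le h,\qquad|\partial_h\Phi|\le1,\qquad X:=\lambda+\partial_t\Phi\in\{0,1\},
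\]
and $\Phi=0$ for $t\in\partial J_n$. The function $X$ jumps only across segments of the form $t=t_*+\kappa h$ with $0\le\kappa\le1$. In each dyadic range of $h$ there are at most four such segments per dyadic interval.

\step{Step 4: Branching in one cell.}
Put
\[
h(x):=\tfrac1{10}\,\eta^{\frac13}\big(\delta_C(x)+\eta\big)^{\frac23},\qquad\zeta(x):=\min\{1,\delta_C(x)/\eta\}.
\]
Since $\delta_C$ is $\sqrt2$-Lipschitz, $|\nabla h|\le\frac1{10}\min\{1,(\eta/\delta_C)^{1/3}\}$. For small $\eta$ we have $h\le\ell$ on $C$, and we define there
\begin{gather*}
u_\eta(x):=u^M(x)+3\zeta(x)\,\Phi(x\cdot n,h(x))\,n^*,\\
\chi_{i-1,\eta}(x):=X(x\cdot n,h(x)),\qquad\chi_{i+1,\eta}:=1-\chi_{i-1,\eta}.
\end{gather*}
On the faces of $C$ normal to $n$ the function $\Phi$ vanishes, and on the other faces $\zeta$ vanishes. So $u_\eta=u^M$ on $\partial C$. Moreover $|Du_\eta-Du^M|\lesssim1$, because $h\le\eta$ where $\zeta<1$.

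Where $\zeta=1$, identity \eqref{eq:rankone} and $z+3(X-\lambda)v_i=3XE_{i-1}+3(1-X)E_{i+1}$ give
\[
\Big|e(u_\eta)-\sum_j\chi_{j,\eta}e_j\Big|\lesssim|\nabla h| .
\]
The set $C\cap\{\zeta<1\}$ has volume $O(\eta)$. Hence
\begin{equation}\label{eq:elastic}
\limsup_{\eta\to0}\ \eta^{-\frac23}\int_C\Big|e(u_\eta)-\sum_j\chi_{j,\eta}e_j\Big|^2\intd x\lesssim\int_C\delta_C^{-\frac23}\intd x .
\end{equation}

By Vitali's covering lemma there are disjoint balls with centers $x^{(k)}\in C$ and radii $h_k:=h(x^{(k)})$ whose fivefold enlargements cover $C$. On such an enlarged ball, $\frac12h_k\le h\le\frac32h_k$. So only a universally bounded number of the segments from Step 3 produce interfaces in it. Each of these interfaces lies in a surface $\{x\cdot n-\kappa h(x)=t_*\}$, which is a $1$-Lipschitz graph over $n^\perp$. Their area in the enlarged ball is therefore $\lesssim h_k^2$, which is comparable to the integral of $1/h$ over the small ball.

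For small $\eta$ the small balls lie in any prescribed neighborhood of $\overline C$, and $\eta^{1/3}/h\le10\,\delta_C^{-2/3}$, which is locally integrable. Thus
\begin{equation}\label{eq:surface}
\limsup_{\eta\to0}\ \eta^{\frac13}\sum_j|D\chi_{j,\eta}|(C)\lesssim\int_C\delta_C^{-\frac23}\intd x .
\end{equation}

\step{Step 5: Conclusion.}
The displacements on the cells fit together to functions $u_\eta$ that are Lipschitz, uniformly in $\eta$ and $M$. For fixed $M$ the faces of the cells have finite area and contribute $O(\eta^{1/3})$ to the energy. By \eqref{eq:delta}, \eqref{eq:elastic} and \eqref{eq:surface},
\[
\limsup_{\eta\to0}\En_\eta(u_\eta,\chi_\eta)\lesssim S .
\]
Furthermore $u_\eta\to u^M$ uniformly, $\chi_{0,\eta}=\theta_0^M$, and $\sum_j\chi_{j,\eta}e_j\rightharpoonup e(u^M)$. Since $e_1,e_2,e_3$ are affinely independent, $\chi_\eta\overset{*}{\rightharpoonup}\theta^M$. The energy bound does not depend on $M$, and the weak topologies are metrizable on bounded sets. A diagonal sequence therefore has bounded energy and converges to $(u,\theta)$.
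\end{proof}

\end{document}
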